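\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}

\title{The Complexity of Two Range Assignment Problems\\ on Collinear Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the complexity of two range assignment problems on $n$ points on a line.
\begin{enumerate}
\item {\em Minimizing the power of a bounded-hop network}: Given $h$, choose ranges $r(p)$ that minimize $\sum r(p)^\alpha$ and let every point reach every other point in at most $h$ hops. For general $h$, the best known results were a $2$-approximation of Clementi et al.\ (2000) and, for $\alpha=1$, a $3/2$-approximation of Carmi, Chaitman-Yerushalmi, and Trabelsi (2015). For every fixed $\alpha\geqslant1$, we prove that the problem is NP-hard and give a $(1+\varepsilon)$-approximation in $n^{O(\log(1/\varepsilon))}$ time that respects the hop bound exactly.
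\item {\em Minimizing the total area of connected disks}: Choose disks centered at the points so that their intersection graph is connected and the sum of their areas is minimum. Biniaz et al.\ (2018) asked whether this problem is NP-hard. We prove that it is, and that it has a fully polynomial-time approximation scheme.
\end{enumerate}
\end{abstract}

\section{Introduction}
A station in a wireless network pays for its transmission range with power. Range assignment problems ask for the cheapest ranges that give the network a required kind of connectivity. Most of them are NP-hard in the plane, whereas many are solved by dynamic programming when the stations lie on a line. We study two basic problems on a line for which neither a polynomial-time algorithm nor a hardness proof was known.

Let $P$ be a set of points $p_1<\dots<p_n$ with rational coordinates. An {\em assignment} gives every $p\in P$ a range $r(p)\geqslant0$, and its {\em cost} is $\sum_p r(p)^\alpha$, where $\alpha\geqslant1$ is fixed.

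\begin{description}
\item[Problem 1] The {\em communication graph} has a directed edge $p\to q$ whenever $|pq|\leqslant r(p)$. Given $P$ and an integer $1\leqslant h<n$, find a cheapest assignment whose communication graph has diameter at most $h$.
\item[Problem 2] The {\em disk graph} has an edge $pq$ whenever $|pq|\leqslant r(p)+r(q)$. Given $P$, find an assignment that has a connected disk graph and minimizes $\sum_p r(p)^2$.
\end{description}

Problem 1 goes back to Kirousis et al.~\cite{KKKP}, who studied it for equally spaced points and solved the case $h=n-1$ in $O(n^4)$ time. This time was later reduced to $O(n^3)$~\cite{DGN} and to $O(n^2)$~\cite{CC}. For arbitrary $h$, Clementi et al.~\cite{CFPPS} gave a $2$-approximation in $O(hn^3)$ time. They also gave an approximation scheme for well-spaced points and constant $h$. Carmi et al.~\cite{CCT} solved the problem in polynomial time for every constant $h$, and obtained the ratio $3/2$ for arbitrary $h$ when $\alpha=1$. The broadcast version, in which a single source must reach all points in $h$ hops, is polynomial for arbitrary $h$~\cite{CDS}. To our knowledge, the complexity of Problem 1 itself has remained open, and these ratios have not been improved.

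Chambers et al.~\cite{Chambers} studied connected disk graphs with minimum sum of radii. Their hardness results need an upper bound on the radii and do not apply to a line. Biniaz et al.~\cite{BBCMMS} gave fast algorithms for three other range assignment problems on a line, and posed Problem 2 as their open problem.

\subsection{Our Contributions}
Our main results are in Section~\ref{sec:hop}: for every $\alpha\geqslant1$, Problem 1 is NP-hard and has a polynomial-time approximation scheme. The reduction uses exponentially large coordinates. This is unavoidable unless NP has quasi-polynomial-time algorithms, because we also solve the problem exactly in $n^{O(\log U)}$ time for integer coordinates in $[0,U]$. In Section~\ref{sec:area} we show that Problem 2 is NP-hard and has a fully polynomial-time approximation scheme.

\section{Problem 1: Bounded-Hop Networks with Minimum Power}
\label{sec:hop}
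In this section we prove the following two theorems.

\begin{theorem}\label{thm:hard}
For every fixed real $\alpha\geqslant1$, it is NP-hard to compute an optimal assignment for Problem~1. For integer $\alpha$, the decision version is NP-complete.
\end{theorem}

\begin{theorem}\label{thm:ptas}
Fix $\alpha\geqslant1$. For every $h$ and every $0<\varepsilon\leqslant1/2$, a feasible assignment for Problem~1 of cost at most $1+\varepsilon$ times the optimum can be found in $n^{O(\log(1/\varepsilon))}$ time. For integer coordinates in $[0,U]$, $U\geqslant2$, an optimal assignment can be found in $n^{O(\log U)}$ time.
\end{theorem}

Running times count arithmetic operations on coordinates and costs. We call $p_1$ and $p_n$ the {\em extremes}. If an edge passes over a point $q$, then its tail also has an edge to $q$. This gives the following observation.

\begin{observation}\label{obs:ends}
An assignment is feasible if and only if every point reaches both extremes in at most $h$ hops.
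\end{observation}

The idea of the reduction is as follows. The points form two chains that lead away from the origin. The chains consist of stages of rapidly growing scale, with odd stages on the left and even stages on the right. The range that the first point of stage $i$ needs to move outward also carries it across the origin, just to the beginning of stage $i-K$, where $K$ is a large odd number. Thus stage $i$ interacts with stages $i\pm2$ and $i\pm K$, and these interactions contain a two-dimensional grid. The main work is to show that the hop bound forces every cheap assignment to follow both chains.

\subsection{An Orientation Problem on the Grid}
We reduce from the following problem, a grid form of the constraint-graph satisfiability problem of Hearn and Demaine~\cite{HD}.

In {\em Grid Orientation}, every point of $\{1,\dots,W\}^2$ has a {\em demand} in $\{0,1,2,3\}$, and every column is partitioned into {\em groups} of consecutive points. Every point is incident to two horizontal unit edges; those at the left and right borders stick out of the grid. We must give each horizontal edge to one of its ends. A point is {\em satisfied} if the number of edges it receives is at least its demand. In a {\em solution}, every group contains a satisfied point.

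\begin{lemma}\label{lem:grid}
Grid Orientation is NP-hard.
\end{lemma}
\begin{proof}
Satisfiability is NP-hard for formulas with a planar incidence graph in which every clause has two or three literals and every variable occurs in exactly three clauses, twice positively and once negatively~\cite{DJPSY}. Draw the incidence graph on a grid of polynomial size, with its edges as internally disjoint grid paths~\cite{TT}. Refine the grid by a constant factor and reroute the paths near each variable, so that its two positive paths leave horizontally and its negative path leaves vertically. Both cyclic orders can be realized, since the negative path may leave upward or downward. Finally, scale the drawing by two.

Call a horizontal unit edge {\em free} if it is not in the drawing. A free edge has at most one end on the drawing, and we may assume that it is given to that end. The groups are the maximal vertical segments of the drawing; all other points are singleton groups. The demand is $0$ off the drawing and $2$ at a variable. At any other point it is one more than the number of incident free edges, so such a point is satisfied exactly when it receives an edge of the drawing.

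For a clause, take the union of its paths and remove the variable points of its positive literals. The groups in this set, with the horizontal edges of these paths that join them, form a tree. The trees of all clauses partition the groups on the drawing.

Given a solution, make a variable false if and only if its point is satisfied. Each tree has a group that receives no tree edge. This group either contains the satisfied variable point of a negative literal, or receives the last edge of the path of a positive literal. In both cases the clause is true. Conversely, take a satisfying truth assignment. Give each false variable both of its edges, and each true variable neither. Now every tree has a group with a satisfied point. Give each tree edge to its end that is farther from that group.
\end{proof}

\subsection{Construction of the Point Set}
Fix an instance of Grid Orientation. By adding points of demand $0$ we may assume that $W$ is large. Asymptotic notation refers to $W\to\infty$ with $\alpha$ fixed. Put
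\begin{gather*}
K=24\lceil\alpha\rceil W+1,\qquad N_0=2(W+1)K,\qquad N=N_0+K+1,\\
B=20N^2,\qquad M=0.7B^2,\qquad H=0.35B^4,\qquad \delta=B^{-3\lceil\alpha\rceil N}.
\end{gather*}
There are $N$ {\em stages}. Stage $i$ is {\em short} if $i\leqslant N_0$, {\em long} if $N_0<i\leqslant N-2$, and {\em final} otherwise.

\paragraph{Groups.}
Identify the grid point $(u,v)$ with the index $(u+1)K+2v$. These indices are distinct and lie in $(2K,N_0]$. They inherit their groups and their demands $d_i$ from the grid. Every other index in $(K,N]$ forms a singleton group and has demand $0$. Thus a group has the form $\{i,i+2,\dots\}$ and has at most $W$ members.

For $K+3\leqslant k\leqslant N$, let $\pi(k)$ be the first index of the group that immediately precedes the group of $k$ among the groups of the same parity. Then $k-4W<\pi(k)\leqslant k-2$.

\paragraph{Ranks.}
Stage $i$ consists of $m_i$ {\em sites} $(i,0),\dots,(i,m_i-1)$. Site $(i,t)$ has {\em rank} $\rho_i+t$, where $\rho_1=H$, $\rho_2=H+M/2$, and $\rho_{i+2}=\rho_i+m_i$. For $i\leqslant N-2$ we set
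\[
m_i=\begin{cases}
M & \text{if } i\leqslant K,\\
m_{i-K} & \text{if $K<i\leqslant N_0$ and $i$ is not last in its group},\\
m_{i-K}+2 & \text{if $K<i\leqslant N_0$ and $i$ is last in its group},\\
\rho_{i-K}+\rho_{i+2-K}+1 & \text{if stage $i$ is long}.
\end{cases}
\]
The hop bound is $h=\rho_N+1$. The two final stages have $m_i=h-\rho_i+1$, so both end at rank $h$. For $i>K$ let $\lambda_i=\rho_i-\rho_{i-K}$.

\begin{lemma}\label{lem:ranks}
\begin{enumerate}
\item[(a)] $\rho_1<\dots<\rho_N$. For $i\leqslant N_0+2$ we have $\rho_i=(1+o(1))H$ and, if $i>K$, $\lambda_i=o(H)$.
\item[(b)] Short stages have $m_i=(1+o(1))M$, long stages have $m_i=(2+o(1))H$, and final stages have $2\leqslant m_i\leqslant H$.
\item[(c)] The value $\lambda_i$ is constant on each group. If $i\leqslant N-2$ is last in its group, then $\lambda_{i+2}\geqslant\lambda_i+2$, with equality if stage $i$ is short.
\end{enumerate}
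\end{lemma}
\begin{proof}
Short stages have $M\leqslant m_i\leqslant M+2N$. Hence $\rho_{i+1}-\rho_i=(1/2+o(1))M$ for $i\leqslant N_0+1$. This gives the estimates in (a) and the estimate for long stages. For odd $i$ with $N_0<i<N-2$, it also gives $m_{i+1}-m_i=(1+o(1))M$. Therefore $0<\rho_{i+1}-\rho_i\leqslant KM=o(H)$ for every odd $i<N$. The rest of (a) and (b) follows. Part (c) follows from $\lambda_{i+2}-\lambda_i=m_i-m_{i-K}$, since stage $i-K$ is short.
\end{proof}

\paragraph{Positions.}
Odd stages lie to the left of the origin and even stages to the right. The {\em depth} of a point is its distance from the origin. Site $(i,t)$ is centered at depth $x_i+tg_i$. Here $x_i=B^i$ for $i\leqslant N_0+2$, and $x_{i+2}=B^4x_i$ if stage $i$ is long. Moreover,
\[
g_i=x_i\quad(i\leqslant K),\qquad g_i=x_i+x_{i-K}+g_{i-K}+(2-2d_i)\delta\quad(i>K).
\]
Thus $x_{i+1}\geqslant Bx_i$ and $g_i=(1+o(1))x_i$. A {\em gap} is the distance between the centers of consecutive sites on one side. By Lemma~\ref{lem:ranks}(b), the gap between stages $i-2$ and $i$ is
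\[
f_i:=x_i-x_{i-2}-(m_{i-2}-1)g_{i-2}=(0.3+o(1))x_i .
\]
As we move outward on either side, the gaps never decrease, and the rank grows by one at each site.

Each site consists of a single point at its center, with two kinds of exceptions.
\begin{itemize}
\item For $3\leqslant i\leqslant N_0$, site $(i,1)$ is a {\em twin}: two points, at depths $x_i+g_i\pm\delta$.
\item If $i\leqslant N_0$ is the first index of a group, then site $(i-2,3)$ is the {\em cluster of $i$}. It has $2L_i+1$ points with spacing $s_i$, placed symmetrically about its center, where
\[
L_i=\rho_{i-2}+3-\lambda_i,\qquad s_i=B^{i-K+4W+1}.
\]
Its half-width is $w_i=L_is_i\leqslant B^{i-K+4W+5}=o(g_{i-2})$.
\end{itemize}
A point has the rank of its site, so both extremes have rank $h$. The point of site $(i,0)$ is {\em anchor $i$}. There are at most $2h\leqslant B^5$ sites and polynomially many points. All coordinates are multiples of $\delta$ and have absolute value at most $B^{3N}$. Hence the construction takes polynomial time.

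\paragraph{Canonical assignments.}
Choose one point in every site, called its {\em relay}. Give each relay the distance to the next relay outward as its range. Give the extreme in stage $i$ the range $g_i$. Give every other point the spacing of its site, that is, $2\delta$ or $s_i$. We call such an assignment {\em canonical}.

Moving the relay of a twin or cluster in stage $i$ from the center of its site by $\xi$ changes two ranges to $g_i+\xi$ and $g_i-\xi$. Therefore, all canonical assignments that use the middle point of each cluster have the same cost $C^*$. By convexity, no canonical assignment costs less.

Let the relay of $(i,1)$ have depth $x_i+g_i+\sigma_i\delta$, so that anchor $i$ has range $g_i+\sigma_i\delta$. Since $K$ is odd, stages $i$ and $i-K$ are on opposite sides. Anchor $i>K$ has an edge to the relay of $(i-K,1)$ if and only if
\begin{equation}\label{eq:sat}
\frac{1+\sigma_i}{2}+\frac{1-\sigma_{i-K}}{2}\geqslant d_i .
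\end{equation}
Let $\sigma_i=1$ mean that the horizontal edge between $i$ and $i+K$ is given to $i$, and let $\sigma_i=-1$ mean that it is given to $i+K$. For a grid point $i$, inequality~\eqref{eq:sat} says that $i$ is satisfied. For all other indices it always holds.

\begin{lemma}\label{lem:yes}
If the grid instance has a solution, then there is a feasible assignment of cost $C^*$.
\end{lemma}
\begin{proof}
Choose the relays of the twins according to the solution, and use the middle points of the clusters. A point reaches the relay of its site in at most one hop, or in at most $L_i$ hops in the cluster of $i$. A relay of rank $\rho$ reaches the extreme on its own side in $h-\rho$ hops. The total is at most $h$.

Now consider the opposite extreme. If \eqref{eq:sat} holds for $k$, then anchor $k$ reaches it in $h-\rho_{k-K}$ hops. Hence a relay of rank $\rho\leqslant\rho_k$ on the side of this anchor reaches it in $h-\rho+\lambda_k$ hops. A point in the cluster of $i$ uses a satisfied $k$ in the group of $i$. Since $\lambda_k=\lambda_i$, it needs at most $h$ hops. The other points of short stages use $k=N_0+1$ or $k=N_0+2$, for which $1+\lambda_k\leqslant H\leqslant\rho$.

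In a long or final stage, a site $(i,t)$ with $t\leqslant\rho_{i-K}$ walks inward to anchor $i$ and needs at most $t+h-\rho_{i-K}\leqslant h$ hops. This covers the final stages completely. The remaining sites of a long stage reach anchor $i+2$ in $m_i-t\leqslant\rho_{i+2-K}$ hops, which again suffices.
\end{proof}

\subsection{Every Cheap Assignment Encodes a Solution}
Throughout this subsection, $r$ is a feasible assignment of cost at most $C^*$. A path is {\em straight} if each of its edges goes from a site to the next site outward. We will show that $r$ passes the following tests.
\begin{description}
\item[$A_i$] (for every $i$): anchor $i$ has an edge into site $(i,1)$.
\item[$S_i$] (for $i\geqslant3$): some point of stage $i-2$ of depth at least $x_i/2$ has an edge to anchor $i$.
\item[$T_i$] (if $i$ has a cluster): there is a straight path from $(i-2,2)$ to $(i-2,5)$.
\end{description}

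We first define a lower bound $r^-\leqslant r$. In every site choose a {\em leader}, a point with an edge that leaves the site. If $T_i$ holds, fix a path for it and choose the leader of the cluster on that path. For a point that is not a leader, let $r^-$ be the spacing of its site. For a leader in stage $i$, let $r^-=g_i-\delta$, with three exceptions.
\begin{itemize}
\item If $A_i$ fails, then anchor $i$ has $r^-=f_i$. Here $i\geqslant3$, because the nearest neighbors of anchors $1$ and $2$ are $(1,1)$ and $(2,1)$.
\item If both $A_i$ and $S_i$ hold, then one point that witnesses $S_i$ has $r^-=f_i$. We call it the {\em launcher of $i$}.
\item If $i$ has a cluster, consider the leaders of $(i-2,2)$, $(i-2,3)$, and $(i-2,4)$. If $T_i$ holds, their values $r^-$ are the lengths of their outgoing edges on the fixed path. Otherwise all three values are $g_{i-2}-w_i$.
\end{itemize}
Each value is at most the length of some edge that leaves the point. So the {\em excess} $e(p)=r(p)-r^-(p)$ is nonnegative. Put $c=4W+8$.

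\begin{lemma}\label{lem:excess}
\[
\sum_p e(p)^\alpha\ \leqslant\ B^{-\alpha N}+\sum_{A_i\text{ fails}}g_i^\alpha+\sum_{\substack{A_i\text{ holds}\\ S_i\text{ fails}}}f_i^\alpha+\sum_{T_i\text{ fails}}B^{(i-c)\alpha}.
\]
\end{lemma}
\begin{proof}
Since $e(p)^\alpha\leqslant r(p)^\alpha-r^-(p)^\alpha$, it suffices to bound $C^*$ minus the cost of $r^-$. Compare $r^-$ with a canonical assignment of cost $C^*$. Differences of at most $2\delta$ in the ranges contribute at most $B^5\cdot2\alpha\delta B^{2N(\alpha-1)}\leqslant B^{-\alpha N}$ in total.

The canonical assignment pays $f_i^\alpha+g_i^\alpha$ to enter and leave anchor $i$. The assignment $r^-$ pays both terms if $A_i$ and $S_i$ hold. It omits $g_i^\alpha$ if $A_i$ fails, and it omits $f_i^\alpha$ if only $S_i$ fails. If $T_i$ holds, its three leaders save nothing, by convexity. Otherwise they save at most
\[
3\alpha g_{i-2}^{\alpha-1}w_i\leqslant B^{i\alpha-K+4W+6}\leqslant B^{(i-c)\alpha}.\qedhere
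\]
\end{proof}

An edge {\em crosses} if its ends are on opposite sides of the origin. Let $y(p)=x_{i-K}+g_{i-K}+2\delta$ if $p$ is an anchor $i>K$, and $y(p)=0$ otherwise. The definition of $r^-$ gives $r^-(p)\leqslant\depth(p)+y(p)$. Hence
\begin{equation}\label{eq:cross}
e(p)\geqslant\depth(q)-y(p)\qquad\text{for every crossing edge }p\to q .
\end{equation}
A noncrossing edge $p\to q$ is {\em regular} if $\rank(q)\leqslant\rank(p)+1$. A crossing edge $p\to q$ is {\em regular} if $p$ is an anchor $i>K$ and $\rank(q)\leqslant\rho_{i-K}+1$. The {\em loss} of an edge $p\to q$ is $1+\rank(p)-\rank(q)$. Regular edges have nonnegative loss, and a regular crossing edge from anchor $i$ has loss at least $\lambda_i>0$.

\begin{lemma}\label{lem:regular}
Let $p\to q$ be an edge that is not regular, with $p$ in stage $i$ and $q$ in stage $k$.
\begin{enumerate}
\item[(a)] If it does not cross and $\rank(q)=\rank(p)+1+\gamma$, then $e(p)\geqslant(1-o(1))\gamma x_i$.
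\item[(b)] If it crosses, $p$ is an anchor $i>K$, and $\rank(q)=\rho_{i-K}+1+\gamma$, then $e(p)\geqslant(1-o(1))\gamma x_{i-K}$.
\item[(c)] In every case, $e(p)>B^{k-3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The width of a site is negligible compared with the gaps next to it.

Suppose that the edge does not cross. It passes over $1+\gamma$ gaps, each at least $g_i$. If $p$ is not a launcher, then $r^-(p)\leqslant(1+o(1))g_i$, and (a) follows. If $p$ is a launcher, it has an edge to anchor $i+2$, so for (a) we may assume that $q$ is this anchor or lies beyond it. Then one of the gaps is $f_{i+2}=r^-(p)$, and the other $\gamma$ gaps give (a). If $i\geqslant k-2$, then (c) follows from (a). Otherwise it follows from $r^-(p)=o(x_k)$ and $|pq|\geqslant f_k$.

In the situation of (b), inequality~\eqref{eq:cross} shows that $e(p)$ is at least $1-o(1)$ times the sum of the $\gamma$ gaps that follow $(i-K,1)$. Each of them is at least $g_{i-K}$, and the last is at least $x_k/4$. This gives (b) and (c). For any other crossing edge, \eqref{eq:cross} gives $e(p)\geqslant x_k$.
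\end{proof}

We will use part (c) together with the fact that a point of rank at least $\rho_k$ lies in a stage of index at least $k-1$.

A {\em source with delay $L$} is a point that has a path of at most $h-L$ edges to the opposite extreme. If all excesses are smaller than $s_i$, then every point in the cluster of $i$, other than its leader, reaches only its neighbors in the cluster. One end of the cluster is at least $L_i$ steps from the leader. This proves the next observation.

\begin{observation}\label{obs:cluster}
If all excesses are smaller than $s_i$, then the leader $z$ of the cluster of $i$ is a source with delay $L_i$, and $\rank(z)-L_i=\lambda_i$.
\end{observation}

Call an anchor $k>K$ {\em successful} if it has an edge to a point of $(k-K,1)$ from which a straight path leads to an extreme.

\begin{lemma}\label{lem:source}
Let $z$ be a source with delay $L$, and suppose that every edge whose head has rank greater than $L$ is regular. Then there is an anchor $k>K$ on the side of $z$ with
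\[
\rho_{k-K}\geqslant L\qquad\text{and}\qquad\lambda_k\leqslant\rank(z)-L ,
\]
which is successful if the second inequality is an equality.
\end{lemma}
\begin{proof}
Let $z=v_0,\dots,v_\ell$ be a path to the opposite extreme, with $\ell\leqslant h-L$. Then $\rank(v_\ell)\geqslant L+\ell$. By backward induction, all its edges are regular and $\rank(v_t)\geqslant L+t$ for every $t$. Its total loss is $\ell+\rank(z)-h\leqslant\rank(z)-L$.

The first crossing edge leaves an anchor $k>K$. Its head has rank at least $L+1$, and its loss is at least $\lambda_k$. This gives both inequalities. In the case of equality, this edge has loss exactly $\lambda_k$ and all other edges have loss zero. So it ends in $(k-K,1)$, and the rest of the path is straight.
\end{proof}

\begin{lemma}\label{lem:success}
Let $i\leqslant N-2$ be the first index of a group. If all excesses are at most $B^{i-K-6}$, then anchor $k$ is successful for some $k$ in this group.
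\end{lemma}
\begin{proof}
By Lemma~\ref{lem:regular}(c), every edge into a stage of index at least $i-K-3$ is regular.

Suppose that stage $i$ is short. If $i\leqslant K+2$, then all edges are regular. Otherwise $L_i=\rho_{i-2-K}+1$ by Lemma~\ref{lem:ranks}(c). In both cases Lemma~\ref{lem:source} applies to the source of Observation~\ref{obs:cluster}, and it gives $k\geqslant i$ with $\lambda_k\leqslant\lambda_i$. By Lemma~\ref{lem:ranks}(c), $k$ is in the group of $i$ and $\lambda_k=\lambda_i$. So anchor $k$ is successful.

Suppose that stage $i$ is long. A launcher in this stage must be its last point, because its edge to anchor $i+2$ is regular. Hence the interior points of the stage have range $(1+o(1))g_i$ and can reach only their two neighbors. Follow a shortest path from site $(i,\rho_{i-K})$ to the opposite extreme. It visits either the last point of the stage after at least $\rho_{i+2-K}$ hops, or anchor $i$ after at least $\rho_{i-K}$ hops. Apply Lemma~\ref{lem:source} to that point with that delay. In the first case we get $k\geqslant i+2$ and $\lambda_k\leqslant\lambda_{i+2}-1$, which is impossible. In the second case we get $k\geqslant i$ and $\lambda_k\leqslant\lambda_i$, so $k=i$ and this anchor is successful.
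\end{proof}

\begin{lemma}\label{lem:tests}
All tests hold.
\end{lemma}
\begin{proof}
Suppose not. Let $j$ be the largest index for which $A_j$ or $S_j$ fails, and let $j'$ be the largest index for which $T_{j'}$ fails. Each is $0$ if there is no such index.

\smallskip\noindent{\em Case 1: $j'\geqslant j+c$.}
By Lemma~\ref{lem:excess}, $\sum e(p)^\alpha=O(B^{(j'-c)\alpha})$, so all excesses are at most $B^{j'-4W-7}$. Thus Lemma~\ref{lem:success} applies to $i=\pi(j'+K)$. It gives a successful anchor $k\leqslant j'+K-2$. The straight path from $(k-K,1)$ passes through $(j'-2,2),\dots,(j'-2,5)$. So $T_{j'}$ holds, a contradiction.

\smallskip\noindent{\em Case 2: $j'<j+c$.}
Since $j'=0$ or $j'>K>c$, we have $j>0$, and hence $j\geqslant3$. Lemma~\ref{lem:excess} gives
\begin{equation}\label{eq:budget}
\sum_p e(p)^\alpha\leqslant(1+o(1))x_j^\alpha .
\end{equation}
If $A_j$ holds, it also shows that every excess is at most $(0.3+o(1))x_j$.

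If $A_j$ fails, let $\Gamma$ consist of site $(j,1)$ and all sites beyond it. Otherwise let $\Gamma$ consist of anchor $j$ and all sites beyond it. We claim that every edge $p\to q$ that enters $\Gamma$ is a crossing edge from an anchor $k\geqslant j+K$.

Suppose that the edge does not cross. There is no launcher of $j$, and $p$ is not anchor $j$, so $r^-(p)=o(x_j)$. If $A_j$ fails, then $|pq|\geqslant f_j+g_j-\delta=(1.3+o(1))x_j$. Otherwise $S_j$ fails, so $\depth(p)<x_j/2$ and $|pq|>x_j/2$. In both cases $e(p)$ is too large. Now suppose that the edge crosses and $p$ is not an anchor $k\geqslant j+K$. Then $y(p)=o(x_j)$. By~\eqref{eq:cross}, $e(p)\geqslant(2-o(1))x_j$ if $A_j$ fails, and $e(p)\geqslant(1-o(1))x_j$ otherwise. Again $e(p)$ is too large. This proves the claim.

Some edge enters $\Gamma$, so $j+K\leqslant N$, and therefore $x_j=B^j$. Put $i=\pi(j+K)$. We next choose a source $z$ with delay $L$, on the side opposite to $\Gamma$, such that
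\begin{equation}\label{eq:margin}
\lambda_k\geqslant\rank(z)-L+2\qquad\text{for every anchor $k\geqslant j+K$ on this side}.
\end{equation}
If stage $i$ is short, then $s_i>B^{j+1}$ exceeds every excess. We take the source of Observation~\ref{obs:cluster}, and \eqref{eq:margin} follows from Lemma~\ref{lem:ranks}(c). If stage $i$ is long, we take anchor $i$ and $L=0$. Then \eqref{eq:margin} follows from $\lambda_k\geqslant\lambda_{i+2}=\rho_i+\rho_{i-K}+1$.

Take a shortest path from $z$ to the extreme in $\Gamma$. Let anchor $k$ be the tail of its last edge that enters $\Gamma$. An edge whose head has rank greater than $\rank(z)$ ends in a stage of index at least $i-3\geqslant j+4$, so it is regular by Lemma~\ref{lem:regular}(c). Hence the path takes at least $\rho_k-\rank(z)$ hops to reach anchor $k$.

From there it crosses once and stays in $\Gamma$. Each edge of this part that is not regular overshoots by some $\gamma\geqslant1$ ranks, in the sense of Lemma~\ref{lem:regular}(a) or (b), and its tail has excess at least $(1-o(1))\gamma x_j$. The tails are distinct, so by~\eqref{eq:budget} the total overshoot is at most $1$. Thus this part takes at least $h-\rho_{k-K}-1$ hops. By~\eqref{eq:margin}, the whole path has at least
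\[
h+\lambda_k-\rank(z)-1\geqslant h-L+1
\]
edges. This contradicts the choice of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemmas~\ref{lem:excess} and~\ref{lem:tests}, all excesses are at most $B^{-N}$. So Lemma~\ref{lem:success} applies to every group with first index at most $N-2$. Apply it to the singleton groups $\{K+1\}$ and $\{K+2\}$. Together with $A_1$ and $A_2$, this gives straight paths from anchors $1$ and $2$ to the two extremes.

Take the points of these paths as relays. The resulting canonical assignment is pointwise at most $r$ and costs at least $C^*$. Hence it equals $r$. In particular, only a relay has an edge that leaves its site, so \eqref{eq:sat} holds for every successful anchor. Every group of the grid contains the index of such an anchor. Thus the signs $\sigma_i$, which can be read from the ranges of the anchors, solve the grid instance.

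With Lemma~\ref{lem:yes}, this shows that the grid instance has a solution if and only if the optimal cost is at most $C^*$, and that in this case every optimal assignment reveals a solution. Hardness follows from Lemma~\ref{lem:grid}. For integer $\alpha$, the number $C^*$ is rational and of polynomial size. The decision version is in NP because every range can be taken to be a distance between input points.
\end{proof}

\subsection{A Dynamic-Programming Algorithm}
We now prove Theorem~\ref{thm:ptas}. As in the algorithms of Arora~\cite{Arora} and Gibson et al.~\cite{Gibson}, we cut the instance recursively so that little information passes between the parts. We cannot reroute edges through portals, since this would add hops. Instead we show that there are cuts at which the relevant edges have few distinct heads.

Fix an optimal assignment $r$. For $t\in\{1,n\}$, let $\ell_t(p)$ be the number of hops from $p$ to $p_t$. For $p\neq p_t$, choose a nearest point $q$ with $\ell_t(q)<\ell_t(p)$, and call $p\to q$ a {\em link} of {\em type} $t$. Then $|pq|\leqslant r(p)$ and $\ell_t(q)=\ell_t(p)-1$.

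A link {\em spans} a real number $x$ if $x$ lies on its closed segment. If a rightward link $p\to q$ spans $x$, then $q$ is the first point in $[x,\infty)$ whose value $\ell_t$ is smaller than $\ell_t(p)$. The leftward case is symmetric. This gives the following observation.

\begin{observation}\label{obs:head}
Among the links $p\to q$ that span $x$, the head $q$ is determined by the type $t$, the direction, and the value $\ell_t(p)$.
\end{observation}

\begin{lemma}\label{lem:scale}
For every $x$ and every $S>0$, the links that span $x$ and have length in $(S,2S]$ have $O(1)$ distinct heads.
\end{lemma}
\begin{proof}
Their tails lie in four intervals of length $S$. Two tails in one interval have edges to each other, so their values $\ell_t$ differ by at most one. Apply Observation~\ref{obs:head}.
\end{proof}

\begin{lemma}\label{lem:cut}
For every $x_0$ and every $L>0$, there is an $x$ with $|x-x_0|\leqslant2L$ such that the links of length at most $L$ that span $x$ have $O(1)$ distinct heads.
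\end{lemma}
\begin{proof}
Consider only links of length at most $L$. If none spans $x_0$, take $x=x_0$. Otherwise move to the tail of one that does. As long as the current point is spanned by a link more than twice as long as the last one used, move to the tail of that link. The total distance moved is at most $2L$. We stop at an input point $x$, the tail of a link of some length $S\leqslant r(x)$, and every link that spans $x$ has length at most $2S$.

Lemma~\ref{lem:scale} handles the lengths in $(S,2S]$. Let $p\to q$ be a link of type $t$ and length at most $S$ that spans $x$, with $q\neq x$. Since $x$ is closer to $p$ than $q$ is, $\ell_t(x)\geqslant\ell_t(p)$. Since $|xq|\leqslant r(x)$, we also have $\ell_t(x)\leqslant\ell_t(q)+1=\ell_t(p)$. Thus $\ell_t(p)=\ell_t(x)$, and Observation~\ref{obs:head} applies.
\end{proof}

For the analysis we define an infinite binary tree of half-open intervals, called {\em cells}. The root is $[p_1-1,p_n+1)$. A cell $I$ is cut at the point that Lemma~\ref{lem:cut} gives for its midpoint and $L=|I|/12$. This point lies in the middle third of $I$. By Lemmas~\ref{lem:scale} and~\ref{lem:cut}, every cell $I$ has the following property:
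\begin{quote}
$(*)$\quad The links of length at most $|I|/\varepsilon$ that span an endpoint of $I$ have $O(\log(1/\varepsilon))$ distinct heads.
\end{quote}

\paragraph{The algorithm.}
The algorithm gives every point a range and, for each $t\in\{1,n\}$, a {\em $t$-label} in $\{0,\dots,h\}$. A {\em block} is a nonempty set of consecutive input points. A {\em claim} $(t,J,\ell)$ states that some point of the block $J$ has $t$-label at most $\ell$. It {\em implies} $(t,J',\ell')$ if $J\subseteq J'$ and $\ell\leqslant\ell'$.

A subproblem $(Q,X,Y)$ consists of a block $Q$ and two sets of at most $\kappa=O(\log(1/\varepsilon))$ claims. The claims in $X$ may be assumed, and those in $Y$ must be guaranteed. We compute its value $F(Q,X,Y)$ as follows; a minimum over no choices is $+\infty$.

If $Q=\{p\}$, we minimize $R^\alpha$ over all choices of a range $R$ and labels $b_1,b_n$ such that
\begin{itemize}
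\item every claim in $Y$ is implied by $(1,\{p\},b_1)$ or $(n,\{p\},b_n)$; and
\item for each $t$ with $p\neq p_t$, the set $X$ contains a claim $(t,J,\ell)$ with $\ell<b_t$ and with all of $J$ within distance $R$ of $p$.
\end{itemize}
Only distances between input points need to be tried for $R$. If $|Q|>1$, then
\[
F(Q,X,Y)=\min\{F(Q_1,X_1,Y_1)+F(Q_2,X_2,Y_2)\}.
\]
The minimum is over all partitions of $Q$ into two blocks and all sets of claims such that every claim in $X_1$ is implied by one in $X\cup Y_2$, every claim in $X_2$ by one in $X\cup Y_1$, and every claim in $Y$ by one in $Y_1\cup Y_2$. We return the assignment that attains $F(P,\emptyset,\emptyset)$. There are $O(n^3)$ claims, so the running time is $n^{O(\kappa)}$.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Consider the labels chosen in a solution of finite value. All guaranteed claims are true, by induction from the single points upward. Then all assumed claims are true, by induction from $(P,\emptyset,\emptyset)$ downward. Hence every $p\neq p_t$ has an edge to a point with a smaller $t$-label. By Observation~\ref{obs:ends}, the assignment is feasible.

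It remains to bound the cost. To a link $p\to q$ of type $t$ attach the claim $(t,P\cap I',\ell_t(q))$, where $I'$ is the largest cell of length at most $\varepsilon|pq|$ that contains $q$. Among the claims of links with a common type and head, one implies all the others; we call it the strongest.

Let $I$ be a cell that contains input points. Let $X_I$ contain the strongest claim, for each type and head, among the links that leave $I$. The tails of those links that are longer than $|I|$ have edges to one another, so these links have $O(1)$ heads by Observation~\ref{obs:head}. The other links are covered by $(*)$. Thus $|X_I|\leqslant\kappa$, for a suitable constant in $\kappa$.

Let $Y_I$ contain the strongest claim, for each type and head, among the links of length at most $|I|/\varepsilon$ that enter $I$. Add the two {\em minimum claims} $(t,P\cap I,\min_{p\in P\cap I}\ell_t(p))$. Again $|Y_I|\leqslant\kappa$ by $(*)$. For a longer link that enters $I$, we have $I'\supseteq I$, so a minimum claim implies its claim. Therefore $Y_I$ implies the claim of every link that enters $I$, just as $X_I$ implies the claim of every link that leaves $I$.

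The distinct blocks $P\cap I$ form a binary tree. For each of them use the sets $X_I,Y_I$ of any one cell that defines it, but use empty sets at the root. These choices satisfy the conditions of the recursion. Indeed, a link that leaves a child either leaves the parent or enters the sibling. A link that enters the parent enters a child. A minimum claim of the parent is implied by a minimum claim of a child. At a single point $p$, the labels $\ell_1(p),\ell_n(p)$ and a range of at most $(1+\varepsilon)r(p)$ are admissible.

Thus $F(P,\emptyset,\emptyset)$ is at most $(1+\varepsilon)^\alpha$ times the optimum. Replacing $\varepsilon$ by $\varepsilon/(2\alpha)$ proves the first statement. For integer coordinates in $[0,U]$, take $\varepsilon=1/(2U)$. Then each cell $I'$ contains only the head of its link, so the range $r(p)$ suffices and the result is optimal.
\end{proof}

\section{Problem 2: Connected Disks with Minimum Area}
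\label{sec:area}
In this section we answer the question of Biniaz et al.~\cite{BBCMMS}.

\begin{theorem}\label{thm:area}
Problem 2 is NP-hard, and it has a fully polynomial-time approximation scheme.
\end{theorem}

The disk graph is connected if and only if the disks cover $[p_1,p_n]$. We reduce from Partition: given positive integers $a_1,\dots,a_k$, decide whether $\sum\tau_ia_i=0$ for some signs $\tau_i=\pm1$. We force a chain of touching disks with two possible centers for each inner disk. Its cost is a quadratic function of these choices, similar to the half-products of Badics and Boros~\cite{BB}. We tune this function so that its only variable term is a positive multiple of $(\sum\tau_ia_i)^2$.

Assume that $k$ is large. Put $m=3k$, $\Lambda=k^3\max a_i$, and $b_i=-\frac34(2k-2i+1)a_i$. Define $v_0=v_{m+1}=0$ and
\[
(v_{3i-2},v_{3i-1},v_{3i})=(\Lambda+b_i,\ -2\Lambda-b_i+a_i/2,\ \Lambda)\qquad(1\leqslant i\leqslant k).
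\]
Let $\eta=1/(m^6\max|v_j|)$. There are $m+2$ sites. Sites $0$ and $m+1$ are the single points $c_0=-1/2$ and $c_{m+1}=2m+1/2$. For $1\leqslant j\leqslant m$, site $j$ consists of the two points $c_j\pm\eta v_j$, where $c_j=2j-1$.

\begin{lemma}\label{lem:chain}
The optimal cost is $m+\frac12+\eta^2\min\|u\|^2$, where the minimum is over all signs $\sigma_j=\pm1$ and all real vectors $u=(u_0,\dots,u_{m+1})$ with
\begin{equation}\label{eq:chain}
u_{j+1}-u_j=\sigma_jv_j+\sigma_{j+1}v_{j+1}\qquad(0\leqslant j\leqslant m).
\end{equation}
\end{lemma}
\begin{proof}
Let $R_0=R_{m+1}=1/2$, and $R_j=1$ otherwise. Take an optimal solution. Let $D_j$ be a largest disk of site $j$. Write its center as $c_j+(-1)^j\sigma_j\eta v_j$ and its radius as $R_j+e_j$. Let $\omega_j$ be the sum of the radii of $D_j$ and $D_{j+1}$ minus the distance between their centers, and put $\omega=\sum_j\omega_j$. Then $\omega=2\sum_jR_je_j$, and so
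\begin{equation}\label{eq:area}
\sum_j(R_j+e_j)^2=m+\tfrac12+\omega+\sum_je_j^2 .
\end{equation}
One disk of radius $R_j+m^{-6}$ at each site gives a feasible solution, so the optimum is at most $m+\frac12+O(m^{-5})$. The disks of an inner site cover a length of at most $2(R_j+e_j)+2m^{-6}$. Since $[c_0,c_{m+1}]$ is covered, $\omega\geqslant-2m^{-5}$. By~\eqref{eq:area}, the numbers $\omega$ and $e_j$, and the radii of all disks other than the $D_j$, are $O(m^{-5/2})$. Hence those other disks lie inside the $D_j$, and they have radius zero by optimality. Only consecutive disks $D_j$ can meet, so every $\omega_j$ is nonnegative.

Suppose that $\omega>0$. Keep $D_0$, and adjust the radii of $D_1,D_2,\dots$ in turn so that consecutive disks touch. Each radius changes by at most $\omega$, and the solution stays feasible. In~\eqref{eq:area} the term $\omega$ disappears, while $\sum e_j^2$ grows by $o(\omega)$. This contradicts optimality. Thus all $\omega_j$ are zero. With $e_j=(-1)^j\eta u_j$, this is exactly~\eqref{eq:chain}.

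Conversely, a minimizer in the lemma has $|\eta u_j|=O(m^{-5})$ for all $j$. So it defines a chain of touching disks that covers all the points and has the stated cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Call triple $i$ {\em coherent} if $\sigma_{3i-2},\sigma_{3i-1},\sigma_{3i}$ have a common value $\tau_i$. If all triples are coherent, then \eqref{eq:chain} gives $u=u_0\mathbf1+\sum_i\tau_iw_i$, where
\[
w_i=(\underbrace{0,\dots,0}_{3i-2},\ \Lambda+b_i,\ b_i+a_i/2,\ a_i-\Lambda,\ \underbrace{a_i,\dots,a_i}_{3(k-i)+1}).
\]
By the choice of $b_i$, the entries of $w_i$ sum to $a_i$. For $i<i'$, the vector $w_i$ equals $a_i$ on the support of $w_{i'}$, so $\langle w_i,w_{i'}\rangle=a_ia_{i'}$. Put $A=\sum\tau_ia_i$ and $Z=\sum(\|w_i\|^2-a_i^2)$. Then
\[
\min_{u_0}\|u\|^2=\min_{u_0}\left((m+2)u_0^2+2u_0A+A^2+Z\right)=Z+\frac{m+1}{m+2}\,A^2 .
\]
Since $a_i$ and $b_i$ are $O(\Lambda/k^2)$, we have $Z=(2k+o(1))\Lambda^2$.

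Now take arbitrary signs. In a coherent triple, $u_{3i-2}$ and $u_{3i}$ differ by at least $(2-O(k^{-2}))\Lambda$, so the triple contributes at least $(2-O(k^{-2}))\Lambda^2$ to $\|u\|^2$. In any other triple, two consecutive entries differ by at least $(3-O(k^{-2}))\Lambda$, so it contributes at least $(4.5-O(k^{-2}))\Lambda^2$. Thus $\|u\|^2>Z$ unless all triples are coherent. By Lemma~\ref{lem:chain}, the optimal cost is at most $m+\frac12+\eta^2Z$ if and only if the Partition instance has a solution. This proves hardness.

For the approximation scheme, let $D=p_n-p_1$. An optimal vector $r$ of radii has $2\sum r(p)\geqslant D$, so $\|r\|\geqslant D/(2\sqrt n)$. Rounding every radius up to a multiple of $\varepsilon D/(2n)$ therefore increases the cost by a factor of at most $(1+\varepsilon)^2$. This leaves $O(n^2/\varepsilon)$ candidate disks. A minimal cover of $[p_1,p_n]$ is a sequence of disks with strictly increasing centers, in which consecutive disks meet, the first contains $p_1$, and the last contains $p_n$. Every such sequence gives a feasible solution. A cheapest one is a shortest path in a vertex-weighted acyclic graph on the candidate disks.
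\end{proof}

\section{Conclusion: An Open Problem}
Both problems are NP-hard on a line, and both can be approximated arbitrarily well in polynomial time. For Problem 1, the exponent of our running time grows like $\log(1/\varepsilon)$. Does Problem 1 have a fully polynomial-time approximation scheme? A first step would be to decide whether it can be solved exactly in polynomial time when the coordinates are polynomially bounded integers.

\end{document}
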